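\documentclass[aps,pra,twocolumn,amsfonts,amsmath,amssymb,floatfix]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Closed-form quench dynamics of twin vortices in spin-orbit coupled Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the motion of twin vortices after a quench of the detuning gradient in a spin-orbit coupled Bose-Einstein condensate, a problem so far described by fits to simulations at one set of parameters. For a large condensate in a weak synthetic field, the outcome depends only on the ratio $s$ of the final to the initial gradient and on an anisotropy $\lambda$. The twins oscillate if $\lambda se^{1-s}>1$ and rotate if $\lambda se^{1-s}<1$. We obtain the critical gradient, the maximum angle and the period explicitly, and show that the angle and the period are monotonic for downward quenches within each regime. At the transition the angle has a square-root cusp and the period diverges logarithmically, unlike the exponential laws proposed earlier. With two constants read from published static lattices, the formulas match the published twin-vortex dynamics within 10\%. We also find a second critical gradient, a pinning threshold for the triangular lattice, and the limit that preparation noise places on vortex gradiometry, together with readouts that avoid it.
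\end{abstract}

\maketitle

\section{Introduction}

Quantized vortices are long-lived excitations of a Bose-Einstein condensate (BEC) whose positions record the surrounding superflow \cite{Matthews,Madison,Fetter}. Individual cores can be followed in real time \cite{Freilich}, and small clusters behave as Hamiltonian systems with a few degrees of freedom \cite{Navarro}. Trap anisotropy changes both their equilibrium shapes and their motion \cite{McEndoo,Xie}.

Raman-induced spin-orbit coupling (SOC) allows such clusters to be controlled without moving the trap. A detuning gradient produces a synthetic magnetic field \cite{Lin,Spielman}, which nucleates vortices \cite{Lin,Radic} and gives the vortex-free gas a diffused vorticity \cite{Stringari,Qu}. Wang, Fan, and Li \cite{Wang} simulated a sudden reduction of this gradient with the coupled Gross-Pitaevskii (GP) equations. They found that two vortices perform a scissors-like oscillation after a shallow quench and rotate after a deep one. They fitted the maximum angle and the period by exponentials of the gradient and proposed a gradiometer based on these fits. A later scheme uses the expansion of a vortex-free cloud \cite{Chen}.

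However, these fits apply to one trap, one Raman coupling and one initial gradient. They do not predict the critical gradient or the behavior near it, where the sensor is meant to operate. Two ingredients of a theory are known. Xie, Kevrekidis, and Kolokolnikov derived point-vortex equations for a stationary cloud in a rotating anisotropic trap and analyzed the equilibria of a pair \cite{Xie}. Two classical point vortices in a steady linear flow form an integrable system \cite{Kimura,Maze}, and Gethner determined their relative and absolute motion in an elliptical flow \cite{Gethner}. We claim no novelty for these equations, their first integral or their phase portrait. They do not directly cover a quench, which also sets the cloud in motion.

In this work, we reduce the sudden quench to a steady-flow problem with an error estimate and derive the critical gradients, the angle and the period as functions of the experimental parameters. We establish their monotonicity and critical behavior and apply them to sensing and to larger lattices. The passage from the GP equations to point vortices is an asymptotic derivation with stated small parameters. The subsequent results are proved for the reduced equations. We report no simulations, and all GP data are quoted from Ref.~\cite{Wang}.

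Section~\ref{sec-model} sets up the reduced equations and their stationary states. Section~\ref{sec-dynamics} treats the quench, and Sec.~\ref{sec-conclusion} concludes. Two appendices contain the longer estimates.

\section{Model}
\label{sec-model}

The atoms move in two dimensions with the single-particle Hamiltonian \cite{Qu,Wang}
\begin{equation}
\hat H_{sp}=\frac{(\hat{\mathbf p}-\hbar k_r\sigma_z\hat e_x)^2}{2m}+V_{\rm trap}-\frac{\Omega}{2}\sigma_x-\eta k_r y\,\sigma_z ,
\end{equation}
where $V_{\rm trap}=m(\omega_x^2x^2+\omega_y^2y^2)/2$. They feel a spin-independent mean field $gn$, with $n$ the total density. We work in the zero-momentum phase $\Omega>\Omega_c=4E_r$, where $E_r=\hbar^2k_r^2/2m$, and put $\beta=1-\Omega_c/\Omega$. At $t=0$ the gradient jumps from $\eta_0>0$ to $\eta$.

For a chemical potential $\mu\ll E_r$ the atoms stay in the lower dressed band \cite{Spielman,Radic}. Second-order perturbation theory replaces the terms containing $\sigma_z$ by $-(\hbar k_r\hat p_x/m+\eta k_ry)^2/\Omega$. In the coordinates $\mathbf r=(X,Y)=(x/\sqrt\beta,y)$, completing the square gives
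\begin{equation}
\hat H=\frac{(\hat P_X-m\omega_BY)^2+\hat P_Y^2}{2m}+\frac m2(\omega_X^2X^2+\omega_Y^2Y^2)
\end{equation}
up to a constant, with
\begin{equation}
\omega_B=\frac{\Omega_c\eta}{\hbar\Omega\sqrt\beta},\quad
\omega_X^2=\beta\omega_x^2,\quad
\omega_Y^2=\omega_y^2-\frac{\Omega}{\Omega_c}\omega_B^2 .
\end{equation}
A subscript $0$ marks values before the quench. We measure the field by $\epsilon=\omega_{B0}/\omega_y\lesssim1$ and assume
\begin{equation}
\xi\ll\ell\equiv\sqrt{\hbar/m\omega_{B0}}\ll R ,
\label{eq:scales}
\end{equation}
where $\xi$ is the healing length and $R$ the cloud radius. A cluster of a few vortices has size $\ell$.

The vortex-free cloud $\Psi_b$ follows a Thomas-Fermi scaling solution \cite{Castin,Recati}. Its density is $gn=\mu-\frac m2\mathbf r^T\mathsf Q\mathbf r$ and its phase is $\frac{m}{2\hbar}\mathbf r^T\mathsf S\mathbf r$ plus a function of time, with symmetric matrices $\mathsf Q$ and $\mathsf S$. The velocity is $\mathbf v=\mathsf S\mathbf r-\omega_BY\hat e_X\equiv\mathsf L\mathbf r$. With $\mathsf V=\mathrm{diag}(\omega_X^2,\omega_Y^2)$, the Bernoulli and continuity equations give $\dot\mu=-\mu\tr\mathsf L$ and
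\begin{subequations}
\label{eq:cloud}
\begin{align}
\dot{\mathsf S}&=\mathsf Q-\mathsf V-\mathsf L^T\mathsf L,\\
\dot{\mathsf Q}&=-\mathsf Q\mathsf L-\mathsf L^T\mathsf Q-\mathsf Q\tr\mathsf L .
\label{eq:Q}
\end{align}
\end{subequations}
Both $\mathsf Q$ and $\mathsf S$ are continuous at the quench.

To add vortices, write the order parameter as $\Psi_bf$. The GP equation becomes
\begin{equation}
i\hbar(\partial_t+\mathbf v\cdot\nabla)f=-\frac{\hbar^2}{2m}\frac{\nabla\cdot(n\nabla f)}{n}+gn(|f|^2-1)f .
\end{equation}
For $r\sim\ell$ the density is uniform up to $(\ell/R)^2$. The flow induced by the vortices there is quasistatic, because sound crosses the cluster in a fraction $\ell/R$ of a trap period. The standard matched-asymptotic result then applies: each core moves with the local velocity of the background and of the other vortices \cite{Neu,Svidzinsky,Xie}. For $N_v$ vortices of charge $-1$,
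\begin{equation}
\dot{\mathbf r}_j=\mathsf L(t)\mathbf r_j-2\kappa\sum_{k\ne j}\frac{\mathsf J\mathbf r_{jk}}{r_{jk}^2},\qquad \kappa=\frac{\hbar}{2m}.
\label{eq:vortex}
\end{equation}
Here $\mathbf r_{jk}=\mathbf r_j-\mathbf r_k$, and $\mathsf J$ is the counterclockwise rotation by $\pi/2$. The relative corrections are of order $(\ell/R)^2$ and $(\xi/\ell)^2$, up to logarithms.

Equations~(\ref{eq:cloud}) have the stationary solution
\begin{equation}
\mathsf L=\begin{pmatrix}0&-b\\a&0\end{pmatrix},\qquad a=\frac{\omega_B}{1+\lambda},\qquad b=\lambda a,
\label{eq:steady}
\end{equation}
with $\mathsf Q=\mathrm{diag}(\omega_X^2+a^2,\omega_Y^2+b^2)$ and $\lambda=Q_{22}/Q_{11}$. In a weak field this is the flow of Ref.~\cite{Qu}, and
\begin{equation}
\lambda=\frac{\omega_y^2}{\omega_x^2}\,\frac{\Omega}{\Omega-\Omega_c}
\label{eq:lambda}
\end{equation}
up to $O(\epsilon^2)$. Thus SOC makes even a circular trap anisotropic for the vortices. We take $\lambda>1$; the case $\lambda<1$ follows by exchanging the axes. The leading finite-size correction is the precession caused by the density gradient. Near the center it has the form~(\ref{eq:steady}) with the opposite sign \cite{Xie}. It therefore replaces $\omega_B$ in that equation by $\omega_B-\gamma$, with $\gamma\sim(\hbar/mR^2)\ln(R/\xi)$. We set $\gamma=0$ except when using the data of Ref.~\cite{Wang}.

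In the flow~(\ref{eq:steady}), Eq.~(\ref{eq:vortex}) reads $\dot{\mathbf r}_j=\mathsf J\nabla_j\mathcal H$ with
\begin{equation}
\mathcal H=\frac12\sum_j(aX_j^2+bY_j^2)-2\kappa\sum_{j<k}\ln r_{jk}.
\label{eq:H}
\end{equation}
Static lattices are critical points of $\mathcal H$. From $\sum_j\mathbf r_j\cdot\nabla_j\mathcal H=0$, each obeys
\begin{equation}
\sum_j(aX_j^2+bY_j^2)=\kappa N_v(N_v-1).
\label{eq:virial}
\end{equation}
The stable twins sit at $X=\pm\sqrt{\kappa/a}$, $Y=0$. Force balance for a triangle with vertices $(0,2c)$ and $(\pm d,-c)$ gives
\begin{equation}
b=\frac{6\kappa}{d^2+9c^2},\qquad a=\frac{\kappa}{d^2}+\frac b3 .
\label{eq:triangle}
\end{equation}
For a rhombus with vertices $(\pm d,0)$ and $(0,\pm c)$ it gives
\begin{equation}
a-\frac{\kappa}{d^2}=b-\frac{\kappa}{c^2}=\frac{4\kappa}{c^2+d^2}.
\end{equation}

These relations can be tested on the lattices of Ref.~\cite{Wang}, whose gradients differ by less than 2\%. For $^{87}$Rb with $\Omega=10E_r$ and $E_r/2\pi\hbar=1775$~Hz, we have $\kappa=365.4~\mu\mathrm{m^2/s}$, $\beta=0.6$ and $\omega_B=5760\,(\eta/E_r)~\mathrm s^{-1}$. The reported twin positions give $a=45.3~\mathrm s^{-1}$. The triangle gives $(a,b)=(43.9,60.6)~\mathrm s^{-1}$ and the rhombus $(44.5,60.7)~\mathrm s^{-1}$. With the last pair, the ratio of the two sides of Eq.~(\ref{eq:virial}) is $1.00$ for the pentagon and $0.98$ for the hexagon. All five lattices are therefore consistent with
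\begin{equation}
\lambda=1.37,\qquad\gamma=11~\mathrm s^{-1}.
\label{eq:static}
\end{equation}

\section{Dynamics of vortices after a quench of the detuning gradient}
\label{sec-dynamics}

The quench excites the scissors and quadrupole modes of the cloud \cite{Qu,Wang}. The oscillating part of $\mathsf L(t)$ is as large as its steady part, but it is fast when $\epsilon\ll1$. Appendix~\ref{app-average} shows that replacing $\mathsf L(t)$ by Eqs.~(\ref{eq:steady}) and (\ref{eq:lambda}) changes the vortex positions by only $O(\epsilon\ell)$ over any fixed multiple of $1/\omega_{B0}$. The quench then leaves $\lambda$ unchanged and multiplies $a$ and $b$ by
\begin{equation}
s=a/a_0=\eta/\eta_0 .
\end{equation}
The replacement can also be made exact at finite $\epsilon$. One retunes the trap so that $\omega_X^2+a^2$ and $\omega_Y^2+b^2$ do not change, and imprints the phase $m(a-a_0)XY/\hbar$ at $t=0$. The cloud is then stationary after this compensated quench, by Eqs.~(\ref{eq:cloud}).

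The interactions cancel when Eq.~(\ref{eq:vortex}) is summed over $j$. The center $\mathbf r_c=\sum_j\mathbf r_j/N_v$ therefore obeys $\dot{\mathbf r}_c=\mathsf L\mathbf r_c$ and moves on an ellipse with angular frequency
\begin{equation}
\nu=\sqrt{ab}=\frac{\sqrt\lambda}{1+\lambda}\,\omega_B .
\label{eq:nu}
\end{equation}
In particular, a single vortex at the origin stays there, as observed in Ref.~\cite{Wang}. The relative motion does not involve $\mathbf r_c$, so a small violation of the inversion symmetry of the twins stays small.

For the twins, write $(\mathbf r_1-\mathbf r_2)/2=\sqrt u\,(\cos\varphi,-\sin\varphi)$, so that $\varphi$ increases clockwise. The laboratory angle is given by $\tan\theta=\tan\varphi/\sqrt\beta$. With $h(\varphi)=a\cos^2\varphi+b\sin^2\varphi$, Eq.~(\ref{eq:vortex}) gives $\dot u=uh'$ and $\dot\varphi=\kappa/u-h$. In terms of $w=uh/\kappa$,
\begin{equation}
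\dot w=h'(\varphi),\qquad\dot\varphi=h(\varphi)\,\frac{1-w}{w}.
\label{eq:twin}
\end{equation}
Initially $\varphi=0$ and $u=u_0=\kappa/a_0$, so $w=s$. The laboratory positions are $x=\pm x_0$ with $x_0=\sqrt{\beta u_0}$. Equations~(\ref{eq:twin}) conserve $we^{-w}/h$, and the orbit is
\begin{equation}
we^{1-w}=\rho\,\frac{h(\varphi)}{b},\qquad\rho\equiv\lambda se^{1-s}.
\label{eq:orbit}
\end{equation}

The left side of Eq.~(\ref{eq:orbit}) is at most $1$, with equality only at $w=1$, where $\dot\varphi$ vanishes. If $\rho<1$, this value is never reached and the pair rotates. If $\rho>1$ and $s\neq1$, it is reached at $h=b/\rho$. There $\dot w\neq0$, so $w$ crosses $1$ and the pair turns back. At $\rho=1$ the pair approaches the saddle on the $y$ axis. Solving $\rho=1$ for $s<1$ gives the critical gradient
\begin{equation}
\eta_c=-\eta_0\,W_0\!\left(-\frac{1}{e\lambda}\right),
\label{eq:etac}
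\end{equation}
where $W_0$ is the principal branch of the Lambert function \cite{Corless}. It does not depend on the atom number or the interaction strength.

For $\eta_c<\eta<\eta_0$ the motion is scissors-like. Inserting $h=b/\rho$ into $\tan^2\varphi=(h-a)/(b-h)$ gives
\begin{equation}
\tan^2\theta_{max}=\frac{\lambda-\rho}{\beta\lambda(\rho-1)} .
\label{eq:theta}
\end{equation}
Since $\rho$ increases with $s$ for $s<1$, the angle rises monotonically from $0$ to $\pi/2$ as $\eta$ falls to $\eta_c$.

For the period, define $K(w)=w-1-\ln w$ and $U=\ln(h/a)$. Equation~(\ref{eq:orbit}) becomes $K(w)=K(s)-U$, with roots $w_-<1<w_+$. The outer turning point is $x_{max}=x_0\sqrt{w_+/s}$, evaluated at $U=0$. Since $d\varphi/h=dU/[2a\sqrt{(e^U-1)(\lambda-e^U)}]$ for $\varphi>0$, integrating $d\varphi/\dot\varphi$ around the orbit gives
\begin{equation}
T=\frac1a\int_0^{K(s)}\sum_\pm\frac{w_\pm}{|w_\pm-1|}\,\frac{dU}{\sqrt{(e^U-1)(\lambda-e^U)}}.
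\label{eq:Tosc}
\end{equation}
For a shallow quench the sum equals $\sqrt{2/z}\,(1+z/6+\dots)$ with $z=K(s)-U$, so that
\begin{equation}
T=\frac{2\pi}{a\sqrt{2(\lambda-1)}}\left[1+\frac{(7-\lambda)K(s)}{24(\lambda-1)}+O(K^2)\right].
\end{equation}

For $\eta<\eta_c$ we have $w<1$ throughout, and the twins rotate clockwise. They cross the $y$ axis at $y_{max}^2=-(\kappa/b)W_0(-\rho/e)$. To evaluate $T=\oint w\,d\varphi/[h(1-w)]$ we use the Lagrange series \cite{Corless}
\begin{equation}
\frac{w}{1-w}=\sum_{n\ge1}\frac{n^n}{n!}\,(we^{-w})^n .
\end{equation}
By Eq.~(\ref{eq:orbit}), each term requires the angular average of $(h/b)^{n-1}$. This average is Laplace's integral for the Legendre polynomial $P_{n-1}$. Hence
\begin{subequations}
\label{eq:Trot}
\begin{align}
T&=\frac{2\pi}{b}\sum_{n\ge1}c_n\rho^n,\\
c_n&=\frac{n^ne^{-n}}{n!}\,\lambda^{(1-n)/2}P_{n-1}\!\left(\frac{1+\lambda}{2\sqrt\lambda}\right).
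\end{align}
\end{subequations}
The series converges for $|\rho|<1$, including small negative $s$, and $T\to2\pi/a_0$ as $s\to0$.

Appendix~\ref{app-period} proves that, for every $\lambda>1$, the period increases strictly with $\eta$ on $(0,\eta_c)$ and decreases strictly on $(\eta_c,\eta_0)$. The type of motion and the period thus determine the gradient uniquely. Near the transition, Eq.~(\ref{eq:theta}) and the same appendix give
\begin{align}
\frac\pi2-\theta_{max}&\simeq\sqrt{\frac{\beta\lambda(\rho-1)}{\lambda-1}}\propto\sqrt{\eta-\eta_c},\\
T&=\frac2\Lambda\ln\frac1{|1-\rho|}+O(1).
\label{eq:log}
\end{align}
Here $\Lambda=\sqrt{2b(b-a)}$ is evaluated at $\eta_c$, and Eq.~(\ref{eq:log}) holds on both sides. The exponential fits of Ref.~\cite{Wang} have a finite slope and a finite period at $\eta_c$, so they contain neither singularity.

\begin{table}[t]
\caption{Twin vortices for $\eta_0=0.02E_r$ and $\Omega=10E_r$ in a circular trap. Column A uses the asymptotic values $\lambda=5/3$, $\gamma=0$. Column B uses the static values~(\ref{eq:static}). Dashes mean that column A predicts oscillation. The starred entry is the value of the fit in Ref.~\cite{Wang}.}
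\label{tab}
\begin{ruledtabular}
\begin{tabular}{llccc}
Quantity&$\eta/E_r$&GP \cite{Wang}&A&B\\
\hline
$x_0$ ($\mu$m)&0.02&2.2&2.25&2.23\\
$\eta_c/E_r$&&0.00915&0.0059&0.0092\\
$\theta_{max}$&0.015&$25.2^\circ$&$17.7^\circ$&$26.6^\circ$\\
$x_{max}$ ($\mu$m)&0.015&3.2&2.97&3.04\\
$T$ (ms)&0.015&229&170&237\\
$y_{max}$ ($\mu$m)&0.008&3.5&--&3.29\\
$T$ (ms)&0.008&322&--&312\\
$T$ (ms)&0&$137^*$&145&125
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares the formulas with the simulations. These have $\epsilon=0.37$, which is not small, and the input-free column A is in error by up to 35\%. Column B takes $\lambda$ and $\gamma$ from the static lattices and sets $s=(\omega_B-\gamma)/(\omega_{B0}-\gamma)$. It uses no dynamical data, and every entry agrees within 10\%. Holding $\lambda$ and $\gamma$ fixed through the quench is an assumption at this $\epsilon$. If $\lambda$ instead varies quadratically in $\eta$ between $5/3$ and $1.37$, the critical gradient moves to $0.0081E_r$. The near-exact match of $\eta_c$ is therefore partly accidental.

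We next consider gradiometry. For the parameters above, $|\nabla B|=0.0140\,(\eta/E_r)$~T/cm. The figure of merit in Ref.~\cite{Wang} is the change of gradient per millisecond of period, and its best value is $4.58\times10^{-8}$~T/cm at $T=588$~ms. On the rotating side we find
\begin{equation}
\left|\frac{d\eta}{dT}\right|\simeq\frac\Lambda2\,(\eta_c-\eta)\propto e^{-\Lambda T/2},
\label{eq:response}
\end{equation}
whereas the exponential fit improves only as $1/T$. Column B has $\Lambda=17.8~\mathrm s^{-1}$, and at $T=1$~s it gives $3\times10^{-10}$~T/cm per millisecond. This value refers to a stationary cloud, as in the compensated quench. The estimate of Appendix~\ref{app-average} is not uniform as $\eta\to\eta_c$.

A steep response does not by itself give a fine resolution, because the saddle also amplifies preparation errors. For an arbitrary initial separation along $x$, the solution holds with $s=au_0/\kappa$. The angle depends on $s$ alone, and the period has the form $T=\mathcal T(s)/a$. With $\Gamma=d\ln\mathcal T/d\ln s$,
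\begin{equation}
d\ln T=(\Gamma-1)\,d\ln\eta+\Gamma\,d\ln u_0 .
\end{equation}
On the rotating branch, $\Gamma>1$ by Appendix~\ref{app-period}. If the gradient is inferred from the angle alone or from the rotation period alone, an undetected small error $\delta x_0$ therefore causes
\begin{equation}
\frac{|\delta\eta|}{\eta}\ge2\,\frac{|\delta x_0|}{x_0},
\label{eq:floor}
\end{equation}
however close $\eta$ is to $\eta_c$. Resolving $10^{-8}$~T/cm near $\eta_c$ in one run would require knowing $x_0$ to about $0.1$~nm.

Two readouts avoid Eq.~(\ref{eq:floor}). If the angle and the period are recorded in the same run, Eq.~(\ref{eq:theta}) fixes $s$, and $a=\mathcal T(s)/T$ follows without knowledge of $u_0$. Alternatively, one can displace the cluster and follow its center. The phase $\nu t$ of this motion is independent of the number, arrangement and displacement of the vortices.

In a circular trap with $\Omega=10E_r$, Eq.~(\ref{eq:nu}) gives $\partial(\nu t)/\partial\eta=t/4\hbar$. The expansion scheme of Ref.~\cite{Chen} has an angular response below $2/\hbar\omega_0$, with effective trap frequencies $\omega_0\ge2\pi\times15$~Hz. The response of the center is more than ten times larger after one second. This comparison concerns responses only, since the two schemes have different imaging noise.

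Larger lattices are governed by the same function $K$. Dilating any static lattice by $s^{-1/2}$ makes it static for the final gradient; let $\mathcal H_*$ be its energy. Equations~(\ref{eq:H}) and (\ref{eq:virial}) show that the quench leaves the excess energy
\begin{equation}
\mathcal H-\mathcal H_*=\tfrac12\kappa N_v(N_v-1)K(s).
\label{eq:excess}
\end{equation}
The condition $\rho<1$ for the twins to rotate is $K(s)>\ln\lambda$.

The triangle~(\ref{eq:triangle}) exists for $1<\lambda<2$, and its base is its longest side. To permute its vertices cyclically it must pass through a shape whose two longest sides are equal. Let this shape have base $2d$, height $3c$ and legs $l\ge2d$, so that $l^2=d^2+9c^2$. Its principal second moments are $6c^2\ge2d^2$. In any orientation, therefore,
\begin{align}
\mathcal H&\ge\frac a3\,l^2+\Big(b-\frac a3\Big)d^2-\kappa\ln(4d^2l^4)\notag\\
&\ge3\kappa-\kappa\ln\frac{432\kappa^3}{a^2(3b-a)},
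\end{align}
where the second line is the minimum over $l$ and $d$. By Eq.~(\ref{eq:triangle}), $\mathcal H_*$ is the last expression with $a$ and $b$ exchanged. Equation~(\ref{eq:excess}) then shows that the triangle stays pinned for all time if
\begin{equation}
K(s)<\frac13\ln\left[1+\frac{(\lambda-1)^3}{\lambda^2(3-\lambda)}\right].
\label{eq:pin}
\end{equation}
This threshold is cubic in $\lambda-1$, while that of the twins is linear. For $\lambda=1.37$ it corresponds to $s=0.90$, compared with $s=0.40$ for the twins. The triangle of Ref.~\cite{Wang} rotates at $s=0.83$, consistently with Eq.~(\ref{eq:pin}). We have not shown that exceeding the threshold always produces rotation.

Straight chains are solved for every $N_v$. The zeros $\zeta_j$ of the Hermite polynomial $H_{N_v}$ satisfy Stieltjes' relation $\sum_{k\ne j}(\zeta_j-\zeta_k)^{-1}=\zeta_j$ \cite{Aref}. Substituting $\mathbf r_j=\sqrt{2u}\,\zeta_j(\cos\varphi,-\sin\varphi)$ into Eq.~(\ref{eq:vortex}) therefore reproduces Eq.~(\ref{eq:twin}). Every such chain has the same $\eta_c$, $\theta_{max}$ and $T$ as the twins, although for $N_v\ge3$ it need not be stable against bending.

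Finally, we raise the gradient above $\eta_0$. Now $w>1$ initially, so the twins start counterclockwise. Equations~(\ref{eq:theta}) and (\ref{eq:Tosc}) hold until $\rho$ returns to $1$ at a second critical gradient,
\begin{equation}
\eta_c^+=-\eta_0\,W_{-1}\!\left(-\frac1{e\lambda}\right),
\end{equation}
where $W_{-1}$ is the lower real branch of the Lambert function. Beyond it the pair rotates counterclockwise. For $\lambda=5/3$ the two transitions lie at $0.297\eta_0$ and $2.38\eta_0$. The upper one requires $\eta_c^+$ to lie below the threshold for nucleating vortices at the edge, a process outside the reduced equations. The states of Ref.~\cite{Wang} were prepared at that threshold, so a smaller $\eta_0$ is needed to observe it.

\section{Conclusion}
\label{sec-conclusion}

We have replaced the empirical laws for quenched twin vortices by Eqs.~(\ref{eq:etac}), (\ref{eq:theta}), (\ref{eq:Tosc}) and (\ref{eq:Trot}). They give the dependence on the trap, the Raman coupling and both gradients. The change from oscillation to rotation is a separatrix crossing, with a square-root cusp in the angle and a logarithmic divergence of the period. The same theory gives a second transition for upward quenches and a much lower pinning threshold for the triangle.

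For sensing, the response near the transition grows exponentially with the period, but preparation errors are amplified equally. Measuring the angle and the period together, or following the center of the cluster, removes this error.

The formulas are controlled in the regime~(\ref{eq:scales}) with $\mu\ll E_r$, for a weak field or a compensated quench. At the parameters of Ref.~\cite{Wang}, quantitative agreement still needs two static constants. Computing them from the full band structure, and determining how the cloud oscillation broadens the separatrix, remain open problems.

\appendix

\section{Effect of the cloud oscillation}
\label{app-average}

Use units $\omega_y=\ell=1$, so that $\kappa=\epsilon/2$, and let $\epsilon\to0$ at fixed $s>0$, $\beta$ and $\omega_x$. After the quench, Eqs.~(\ref{eq:cloud}) conserve the Thomas-Fermi energy, which at fixed atom number is proportional to
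\begin{equation}
\mathcal E=(\det\mathsf Q)^{1/4}\left\{2+\tr[\mathsf Q^{-1}(\mathsf V+\mathsf L^T\mathsf L)]\right\}.
\end{equation}
Let $e^{q_1}$ and $e^{q_2}$ be the eigenvalues of $\mathsf V^{-1}\mathsf Q$. The part of $\mathcal E$ without $\mathsf L$ is proportional to $e^{(q_1+q_2)/4}(2+e^{-q_1}+e^{-q_2})$. This function is strictly convex, with a nondegenerate minimum at $q_1=q_2=0$. The remaining part is a positive quadratic form in $\mathsf L$. Initially $\mathcal E$ exceeds the minimum by $O(\epsilon^2)$. Hence $\mathsf L=O(\epsilon)$ and $\mathsf Q-\mathsf V=O(\epsilon)$ for all time.

Let $\mathsf L_*$ be given by Eqs.~(\ref{eq:steady}) and (\ref{eq:lambda}), and let $\mathsf V_*$ be $\mathsf V$ at $\eta=0$. Then $\mathsf V_*\mathsf L_*+\mathsf L_*^T\mathsf V_*=0$, and $\mathsf A=\mathsf L-\mathsf L_*$ is symmetric and $O(\epsilon)$. Equation~(\ref{eq:Q}) becomes $\dot{\mathsf Q}=-\mathcal M(\mathsf A)+O(\epsilon^2)$, where
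\begin{equation}
\mathcal M(\mathsf A)=\mathsf V_*\mathsf A+\mathsf A\mathsf V_*+\mathsf V_*\tr\mathsf A .
\end{equation}
This linear map is invertible. Indeed, $\mathcal M(\mathsf A)=0$ implies $4\tr\mathsf A=\tr[\mathsf V_*^{-1}\mathcal M(\mathsf A)]=0$, and then $\mathsf A=0$ because $\mathsf V_*$ is positive and diagonal. The matrix $\mathsf G=-\mathcal M^{-1}[\mathsf Q(t)-\mathsf Q(0)]$ therefore satisfies
\begin{equation}
\mathsf G(0)=0,\quad\mathsf G=O(\epsilon),\quad\dot{\mathsf G}=\mathsf A+O(\epsilon^2).
\end{equation}

Substitute $\mathbf r_j=(1+\mathsf G)\tilde{\mathbf r}_j$ into Eq.~(\ref{eq:vortex}). The term containing $\mathsf A$ cancels, and $\dot{\tilde{\mathbf r}}_j=\mathsf J\nabla_j\mathcal H(\tilde{\mathbf r})+O(\epsilon^2)$ on bounded sets without collisions. The unperturbed orbit stays in such a set, since $\mathcal H$ is conserved and diverges at collisions and at infinity. There the vector field has a Lipschitz constant $O(\epsilon)$. The initial positions differ by $O(\epsilon^2)$ from those computed with Eq.~(\ref{eq:lambda}). Gronwall's inequality gives an error $O(\epsilon)$ for $t\le t_1/\epsilon$, for any fixed $t_1$.

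\section{Monotonicity and divergence of the period}
\label{app-period}

In the rotating regime, $T=\kappa^{-1}\oint u\,d\varphi/(1-w)$, and Eq.~(\ref{eq:orbit}) gives $u=u_0e^{w-s}$ with $s\le w<1$. At fixed $\varphi$,
\begin{equation}
\frac{\partial w}{\partial s}=\frac{w(1-s)}{s(1-w)}\ge1 .
\end{equation}
Thus $u$ does not decrease with $s$ and $1-w$ decreases, so $dT/ds>0$.

In the oscillating regime with $s<1$, put $p=1-s$, $E=K(s)$ and $U=E(1-\tau)$. Equation~(\ref{eq:Tosc}) becomes
\begin{equation}
T=\frac1{a_0}\sum_\pm\int_0^1\frac{F_\pm(E\tau)\,D(E(1-\tau))}{s\sqrt{\tau(1-\tau)}}\,d\tau ,
\label{eq:scaled}
\end{equation}
where $F_\pm(z)=\sqrt z\,w_\pm/|w_\pm-1|$ with $K(w_\pm)=z$, and $D(U)=\sqrt{U/[(e^U-1)(\lambda-e^U)]}$.

We differentiate the logarithm of the integrand with respect to $E$. First, $d\ln(1/s)/dE=1/p$. Second, $(e^U-1)/U=\int_0^1e^{Uv}dv$ has logarithmic derivative below $1$, so $(\ln D)'>-1/2$. Third,
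\begin{equation}
(\ln F_\pm)'=\frac1{2z}-\frac1{(w_\pm-1)^2}.
\end{equation}
This is nonnegative for $w_+$, because $2K(w)\le(w-1)^2$ when $w>1$. For $w_-=1-q$ we have $q\le p$ and $z=\sum_{n\ge2}q^n/n$. The series gives $2z\le q^2/(1-q)$, so $(\ln F_-)'\ge-1/q$. It also shows that $z/q^2$ increases with $q$, so $\tau\le q^2/p^2$. For either sign and $0<\tau<1$, the total logarithmic derivative exceeds
\begin{equation}
\frac{1-\sqrt\tau}{p}-\frac{1-\tau}{2}\ge(1-\sqrt\tau)\Big(\frac1p-1\Big)>0 .
\end{equation}
Hence $T$ increases with $E$ and decreases with $s$.

For $\rho\to1^-$, apply Stirling's formula to $c_n$ and Laplace's method to the average of $(h/b)^{n-1}$. This gives $c_n=b/(\pi\Lambda n)+O(n^{-2})$, where $b/\Lambda$ depends only on $\lambda$. Therefore
\begin{equation}
T=\frac2\Lambda\left[\ln\frac1{1-\rho}+\sum_{n\ge1}\Big(\frac{\pi\Lambda c_n}{b}-\frac1n\Big)\right]+o(1).
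\end{equation}
The sum is about $0.3$ for $\lambda=1.37$. Differentiating the series~(\ref{eq:Trot}) term by term gives Eq.~(\ref{eq:response}).

For $\rho\to1^+$, the divergence of Eq.~(\ref{eq:Tosc}) comes from small $z=K(s)-U$. There $\lambda-e^U=\lambda(1-e^{-z}/\rho)\simeq\lambda(z+\ln\rho)$, and the sum over branches is $\sqrt{2/z}\,[1+O(z)]$. Up to bounded terms, and for any small fixed $z_1$,
\begin{equation}
T\simeq\frac{\sqrt2}{a\sqrt{\lambda(\lambda-1)}}\int_0^{z_1}\!\frac{dz}{\sqrt{z(z+\ln\rho)}}\simeq\frac2\Lambda\ln\frac1{\rho-1},
\end{equation}
which completes Eq.~(\ref{eq:log}).

\end{document}
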